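# Smooth alterations of families of even-dimensional varieties with simple singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $O$ be the ring of integers of a number field or a complete discrete valuation ring with perfect residue field. Let $X$ be a flat, projective $O$-scheme with smooth generic fibre of even dimension, whose closed fibres have only singularities of type $A_r$, $D_r$, $E_6$, or $E_7$. We prove that, after a finite extension of $O$, there is an alteration of $X$ which is smooth and projective over $O$. No residue characteristic is excluded. It follows that the motive of the generic fibre has potentially good reduction, as the motivic Néron–Ogg–Shafarevich criterion predicts.

## 1. Introduction

A *base ring* $O$ is either the ring of integers of a number field or a complete discrete valuation ring with perfect residue field. Let $K$ be its field of fractions. An *extension* $O'$ of $O$ is the integral closure of $O$ in a finite field extension $K'$ of $K$; it is again a base ring. A *family* over $O$ is a flat, projective $O$-scheme $X$ such that $X_K$ is smooth and geometrically connected, of dimension $n\ge 1$. An *alteration* is a proper, surjective, generically finite morphism of integral schemes.

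**1.1. Three forms of good reduction.** Given a family $X$, one can ask for an extension $O'$ over which one of the following properties holds.

**(a)** The variety $X_{K'}$ is the generic fibre of a smooth, projective $O'$-scheme.

**(b)** There is a *smooth alteration*, i.e., an alteration $Y\to X_{O'}$ with $Y$ smooth and projective over $O'$.

**(c)** Up to Tate twists, the $\ell$-adic cohomology groups of $X_{K'}$ are subquotients of those of the generic fibre of a smooth, projective $O'$-scheme.

Each of (a) and (b) implies (c), and (c) implies that the inertia groups away from $\ell$ act through finite quotients. The Néron–Ogg–Shafarevich criterion for motives is the expectation that, conversely, finite inertia at all places implies (c); see [23, Sect. 12] for the conjectural framework. It is open. The difficulty is that (a) often fails, and then there is no evident candidate for the smooth scheme.

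The first test case is an ordinary double point on an even-dimensional fibre. This is the generic way in which an even-dimensional hypersurface degenerates, and the Picard–Lefschetz formula shows that inertia is finite. We prove (b), and hence (c), in this case and for all simple singularities other than $E_8$.

**1.2. Previous works.**

**1.2.1.** Good reduction is detected by inertia for abelian varieties [24]. Results of the same kind are known for K3 surfaces [19] and, over the complex disc and up to birational modification, for hyper-Kähler manifolds [17].

**1.2.2.** A family of surfaces with rational double points has a simultaneous resolution after a finite base change. This is due to Atiyah [4], Brieskorn [6], and Tjurina [25] over $\mathbf C$, and to Artin [2] in all characteristics. The resolution is in general an algebraic space and not a projective scheme. The monodromy in mixed characteristic is studied in [18].

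**1.2.3.** In higher even dimension, simple singularities still have finite monodromy. Eyssidieux and Mégy [10] used this to extend the variation of Hodge structure of complex hypersurfaces to an orbifold base. But the family itself need not extend. For a Lefschetz degeneration of sextic fourfolds, Morgan [21] showed that a $C^\infty$ filling exists after base change, and Voisin [26] showed that no base change admits a smooth Moishezon filling (see also the introduction of [17]). Thus (a) fails already for one ordinary double point.

**1.2.4.** De Jong [13] proved that over a complete discrete valuation ring every family has a semistable alteration. His construction gives no criterion for the special fibre of the alteration to be smooth.

**1.3. Simple singularities.** Let $k$ be an algebraically closed field and let $m\ge1$. We write $y=(y_1,\dots,y_{m-1})$, $z=(z_1,\dots,z_{m-1})$, $t=(t_1,t_2,t_3)$, and $y\cdot z=\sum y_iz_i$. A *simple singularity of dimension $2m$ and type $\Gamma$* is a $k$-algebra isomorphic to
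$$k[[y,z,t]]/(y\cdot z+g(t)),$$
where $k[[t]]/(g)$ is a rational double point with Dynkin diagram $\Gamma$ (cf. [11]). Its *rank* is the number of vertices of $\Gamma$. The type is well defined by Subsection 2.2. Type $A_1$ is the ordinary double point.

**1.4. Main Theorem.** *Let $X$ be a family of relative dimension $n$ over a base ring $O$.*

**(a)** *Assume that $n$ is even and that every singular point of every geometric fibre of $X$ is simple, of type different from $E_8$. Then $X$ has a smooth alteration over some extension of $O$.*

**(b)** *Assume that $n$ is odd and that some geometric fibre of $X$ has an ordinary double point. Then $X$ has no smooth alteration over any extension of $O$.*

In the number field case, (a) gives a single scheme which is smooth at all primes at once.

**1.4.1. Corollary.** **(a)** *Under the hypotheses of Theorem 1.4 (a), there is an extension $O'$ such that the rational Chow motive of $X_{K'}$ is a direct summand of the motive of the generic fibre of a smooth, projective $O'$-scheme of relative dimension $n$.*

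**(b)** *Let $O$ be a local base ring and let $\ell$ be a prime invertible in $O$. Let $X\subset\mathbf P^{n+1}_O$ be a family of hypersurfaces of degree at least $3$ whose geometric special fibre has exactly one singular point, an ordinary double point. Then the following are equivalent:*

- *$n$ is even;*
- *property 1.1 (b) holds over some extension;*
- *property 1.1 (c) holds over some extension;*
- *inertia acts on $H^n(X_{\bar K},\mathbf Q_\ell)$ through a finite quotient.*

**1.4.2. Example.** Fix an even $n\ge2$ and a degree $d\ge3$. The forms of degree $d$ in $n+2$ variables that define hypersurfaces with at worst ordinary double points make up an open subscheme of an affine space over $\mathbf Z$. Its complement has codimension at least $2$ over $\mathbf Q$. It has points over every $\mathbf F_p$, as smooth hypersurfaces do [14, 11.4.6].

By Ekedahl's sieve [9], a positive proportion of integral forms, ordered by height, satisfy the hypotheses of Theorem 1.4 (a) over $\mathbf Z$. Each of the corresponding hypersurfaces is therefore dominated, over some number field, by a variety of the same dimension with everywhere good reduction.

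**1.4.3. On the new ideas and contents.** Let $n=2m$. The proof of Theorem 1.4 (a) has three ingredients.

**(i)** After an extension, the local equation of $X$ at a singular point can be written as $q(\Phi)$. Here $q$ is a non-degenerate quadratic form of rank $2m+2$ and $\Phi$ is a vector that vanishes at the point.

**(ii)** The pairs consisting of a point of $X$ and a Lagrangian of $q$ containing $\Phi$ form a scheme whose singularities have smaller rank. This is a pull back of a collapsing in the sense of Kempf [15]. For $m=1$ it is the classical partial resolution attached to a matrix factorization ([4], [3], [7]). The passage to larger $m$ is a geometric counterpart of Knörrer periodicity [16].

**(iii)** The pair $(q,\Phi)$ can be extended to all of $X$, provided that $q$ is allowed to degenerate. A general extension creates no new singularities. Globally the two families of Lagrangians may be interchanged, and thus the construction is not birational; this is how it escapes Subsubsection 1.2.3.

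Because of characteristic $2$, we use quadratic forms throughout, rather than symmetric bilinear forms.

Section 2 contains preliminaries and proves (i). Section 3 proves (ii) and the transversality needed for (iii). Section 4 proves Theorem 1.4 (a). Section 5 proves Theorem 1.4 (b) and Corollary 1.4.1.

**1.5. What is not proved.** The factorization (i) is not available for type $E_8$, and we do not know whether Theorem 1.4 (a) holds for that type. We make no claim about the motivic criterion for arbitrary degenerations, and we give no bound on $[K':K]$.

## 2. Preliminaries

**2.1. The Morse lemma with parameters.** Let $R$ be a field or a complete discrete valuation ring. Let $F\in R[[y,z,t]]$. Assume that the reduction $\bar F$ of $F$ to the residue field has order at least $2$, and that the quadratic part of $\bar F(y,z,0)$ is $y\cdot z$. Then an automorphism of $R[[y,z,t]]$ over $R[[t]]$ takes $F$ to $y\cdot z+g(t)$, and
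$$R[[t]]/(g)\cong R[[y,z,t]]/(F,\partial_yF,\partial_zF).\tag{1}$$

We recall the argument (cf. [8, Exp. XV, 1.3.2]). Hensel's lemma gives a unique critical point in $(y,z)$, which we move to the origin. The quadratic part at this point is non-degenerate with split reduction, so it is split over $R[[t]]$. The higher terms have the form $y\cdot\alpha+z\cdot\alpha'$, and they are removed by iterating the substitution $(y,z)\mapsto(y-\alpha',z-\alpha)$.

**2.2. Cancellation.** Let $k$ be algebraically closed. We use the uniqueness part of the splitting lemma, which Greuel and Pfister [12] proved in all characteristics.

*Let $Q$ be a quadratic form with non-degenerate polar form. Let $h,h'$ be power series in other variables, of order at least $2$ and with zero Hessian matrix at the origin. If $Q+h$ and $Q+h'$ differ by a change of coordinates, then so do $h$ and $h'$.*

Suppose that $y\cdot z+g(t)$ and $y\cdot z+g'(t)$ are singular and differ by a change of coordinates. The Hessians of $g$ and $g'$ then have the same rank. Splitting off their non-degenerate parts and applying the statement above, we see that $g$ and $g'$ differ by a change of coordinates.

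Moreover, the right side of (1) does not change when $F$ is multiplied by a unit. Hence, if $k[[y,z,t]]/(y\cdot z+g)$ is simple of type $\Gamma$, then $g$ defines a rational double point of type $\Gamma$.

**2.3. Lemma.** *Let $B\subset\mathbf A^r_O$ be a constructible set that contains the generic point of no fibre of $\mathbf A^r_O\to\operatorname{Spec}O$. Then there exist an extension $O'$ and an $O$-morphism $\operatorname{Spec}O'\to\mathbf A^r_O$ whose image does not meet $B$.*

*Proof:* The generic points of the closure $\bar B$ lie in $B$. So an irreducible component of $\bar B$ is either a proper closed subset of a closed fibre, or the closure of a proper closed subset of the generic fibre. In neither case does it contain a fibre. Thus $U:=\mathbf A^r_O\setminus\bar B$ surjects onto $\operatorname{Spec}O$.

If $O$ is local, we lift a closed point of the special fibre of $U$ to an unramified extension. If $O$ is a number ring, we apply Rumely's theorem ([22], [20]): an irreducible, separated $O$-scheme of finite type which surjects onto $\operatorname{Spec}O$ and has geometrically irreducible generic fibre has a point over some extension of $O$. $\square$

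We will apply the lemma to the coefficients of linear combinations of finitely many sections of a sheaf. The set $B$ will consist of the parameters for which the associated geometric fibre has a bad point of a specified kind. It is constructible by Chevalley's theorem. So it will suffice to check, over each algebraically closed field above $O$, that a general parameter is good.

**2.4. Proposition.** *Let $X$ be a flat $O$-scheme of finite type and of relative dimension $2m$ which is smooth outside a finite set $\Sigma$ of closed points. Assume that the singularities of its geometric fibres are simple and not of type $E_8$. After an extension of $O$, the following holds for every $x\in\Sigma$. If $R$ is the completion of $O$ at the image of $x$, then*
$$\widehat{\mathcal O}_{X,x}\cong R[[T_1,\dots,T_{2m+1}]]/(F),\qquad F=\sum_{i=0}^m a_ib_i,\tag{2}$$
*where the $a_i$ and $b_i$ generate an ideal $J$ that is primary to the maximal ideal.*

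*Proof:* The conclusion is preserved by further extensions. In the number field case, Krasner's lemma gives a Galois extension of $K$ whose completions at finitely many places contain prescribed finite extensions. We may therefore treat one point $x$ and assume that $O=R$.

After an extension, $x$ is rational over the residue field. Near $x$, the scheme $X$ is a hypersurface $F=0$ in a smooth $R$-scheme. After a further extension, this smooth scheme has étale coordinates $(y,z,t)$ as in Subsection 2.1. Formally we then have $F=y\cdot z+g(t)$.

Let $S$ be the scheme $F=\partial_yF=\partial_zF=0$, defined using the original étale coordinates. By (1) and Subsection 2.2, after shrinking, $S$ is a flat family of surfaces. It is smooth outside $x$, and $x$ is a rational double point of its special fibre, not of type $E_8$.

By Artin's theorem [2], after an extension there is a proper morphism of algebraic spaces $\tilde S\to S$, with $\tilde S$ smooth over $R$, which is the minimal resolution on each fibre. (The theorem is applied over the strict henselization; the data descend to a finite extension of $R$.)

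The coefficients of the fundamental cycle are those of the highest root. As the type is not $E_8$, some exceptional curve $E$ has coefficient $1$. After an extension, choose a rational point of $E$ that lies on no other exceptional curve. Choose formal coordinates $\varepsilon,\tau$ on $\tilde S$ at this point such that $\tau=0$ defines $E$ in the special fibre.

The maximal ideal of a rational singularity generates the ideal of the fundamental cycle on the resolution [1, Thm. 4]. Hence the homomorphism
$$R[[t]]/(g)\to R[[\varepsilon,\tau]]/(\varepsilon)=R[[\tau]]$$
is surjective modulo the maximal ideal of $R$, and so it is surjective.

The kernel of $R[[t]]\to R[[\tau]]$ is therefore generated by two elements $u,v$ whose reductions have independent linear parts. Write $g=uu'+vv'$. The reduction of $g$ has order at least $2$, so $u'$ and $v'$ are not units. Then $F=y\cdot z+uu'+vv'$ is of the form (2).

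Finally, $F\in J^2$, so $J$ contains $F$ and its partial derivatives. These generate an ideal primary to the maximal ideal, because $x$ is isolated in the non-smooth locus. $\square$

## 3. Quadratic forms and Lagrangians

In this section $k$ is an algebraically closed field, $V=k^{2m+2}$, and
$$c:=\frac{m(m-1)}2 .$$

**3.1. Notations.** The polar form of a quadratic form $q$ is $\beta(v,w)=q(v+w)-q(v)-q(w)$. We call $q$ *non-degenerate* if $\beta$ is perfect. Let $G$ be the Grassmannian of rank $m+1$ direct summands of a free module of rank $2m+2$. A *Lagrangian* of $q$ is a point $\Lambda$ of $G$ with $q|_\Lambda=0$.

Over a strictly henselian local ring, a non-degenerate form of even rank is split. If $q=a\cdot b$ in coordinates $(a,b)$, then the Lagrangians near $\{b=0\}$ are the graphs $\{b=Ba\}$ of the alternating matrices $B$. Thus the scheme of Lagrangians of a non-degenerate form is smooth of relative dimension $c+m$, in every characteristic.

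Let $A=k[[T_1,\dots,T_{2m+1}]]$, with maximal ideal $\mathfrak m$. Let $q$ be the split form on $V$ and let $\Phi\in\mathfrak m\otimes V$. Until Subsection 3.5 we assume that $A/(q(\Phi))$ is a simple singularity of type $\Gamma$. We study the closed subscheme
$$Y(\Phi):=\{\Lambda: q|_\Lambda=0,\ \Phi\in\Lambda\}\subset G_A.$$
Note that $q(\Phi)$ vanishes on $Y(\Phi)$.

**3.2. Lemma.** *Let $m=1$. Then $Y(\Phi)$ is a normal surface. Its singular points are rational double points whose diagrams are proper subdiagrams of $\Gamma$. The differential $d\Phi$ at the origin has rank at least $2$.*

*Proof:* Identify $(V,q)$ with the $2\times2$ matrices and the determinant. The Lagrangians form two projective lines, and $Y(\Phi)$ is the disjoint union of
$$Z=\{\lambda\in\mathbf P^1_A:\Phi\lambda=0\}$$
and of the analogous scheme for the transpose of $\Phi$. It suffices to treat $Z$.

Let $S=\operatorname{Spec}A/(\det\Phi)$. A zero of $\Phi$ is a singular point of $S$, so $\Phi$ vanishes only at the origin. Hence $Z\to S$ is an isomorphism away from the origin, and the fibre over the origin is $\mathbf P^1$. As $Z$ is defined by two equations in a regular scheme of dimension $4$, it is an integral local complete intersection of dimension $2$.

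By adjunction, $\omega_Z$ is trivial. The ratio of a generator of $\omega_Z$ and a generator $\omega$ of $\omega_S$ is a unit on the punctured spectrum of the normal surface $S$, and so it is a unit on $S$. Thus $\omega$ generates $\omega_Z$.

Since $S$ is a rational double point, $\omega$ is regular on every resolution of $S$. It is therefore a section of the dualizing sheaf of the normalization of $Z$. That sheaf is $\omega_Z$ multiplied by the conductor. So the conductor is the unit ideal and $Z$ is normal.

For the same reason, the discrepancies of $Z$ are non-negative. Hence the singular points of $Z$ are rational double points. The minimal resolution of $Z$ has trivial canonical sheaf, so it is also the minimal resolution of $S$. One of the exceptional curves over $S$ maps onto $\mathbf P^1\subset Z$, which gives the statement on diagrams.

At a general point $\lambda$ of $\mathbf P^1$ the surface $Z$ is regular, so the two equations $\Phi\lambda=0$ have independent differentials. As $\Phi(0)=0$, these are linear combinations of the components of $d\Phi$. Thus $d\Phi$ has rank at least $2$. $\square$

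**3.3. Lemma.** *Let $I\subset V$ be the image of $d\Phi$ at the origin. Let $H\subset I$ be a non-degenerate subspace of dimension $2m-2$, with a given hyperbolic basis. Then there exist an isometry $\gamma$ of $A\otimes V$, congruent to $1$ modulo $\mathfrak m$, and coordinates $(y,z,t)$ of $A$, such that with respect to $V=H\oplus H^\perp$ we have*
$$\gamma\Phi=(y,z,\Psi(t)).$$
*Moreover, $q(\Psi)$ defines a rational double point of type $\Gamma$.*

*Proof:* Write $\Phi=(y,z,\Psi)$. As $H\subset I$, there is a subspace of $\operatorname{Ker}d\Psi$ that $d\Phi$ maps isomorphically onto $H$. Complete $(y,z)$ to a system of coordinates by functions $t$ whose differentials vanish on this subspace. Then, for $j=1$, we have
$$\Psi=\Psi_0(t)+\sum_iy_i\alpha_i+\sum_iz_i\alpha_i',\qquad \alpha_i,\alpha_i'\in\mathfrak m^j\otimes H^\perp.\tag{3}$$

For $\alpha\in A\otimes H^\perp$, consider the linear map which acts on a vector with components $(y,z,w)$ by
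$$w\mapsto w-y_i\alpha,\qquad z_i\mapsto z_i+\beta(w,\alpha)-q(\alpha)y_i,$$
and fixes the other components. It is an isometry. Apply these isometries for all the $\alpha_i$. Then apply the analogous ones, with $y$ and $z$ interchanged, for all the $\alpha_i'$.

The composite is congruent to $1$ modulo $\mathfrak m^j$. It takes $\Phi$ to $(y',z',\Psi')$, where $y'\equiv y$ and $z'\equiv z$ modulo $\mathfrak m^{j+1}$, and $\Psi'\equiv\Psi_0(t)$ modulo $\mathfrak m^{2j+1}$. So (3) holds in the coordinates $(y',z',t)$ with $2j$ in place of $j$. This process converges and gives $\gamma$.

The last statement follows from $q(\Phi)=y\cdot z+q(\Psi)$ and Subsection 2.2. $\square$

**3.4. Proposition.** *The scheme $Y(\Phi)$ has pure dimension $2m+c$. Its completed local ring at a closed point is either regular or isomorphic to $D[[s_1,\dots,s_c]]$, where $D$ is a simple singularity of dimension $2m$ whose type is a proper subdiagram of $\Gamma$.*

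*Proof:* A closed point is given by a Lagrangian $\Lambda\subset V$. We first find a subspace $H$ adapted to $\Lambda$.

The quadratic part of $q(\Phi)$ is $q\circ d\Phi$, and it is non-degenerate on some subspace of dimension $2m-2$. So a subspace $H$ as in Lemma 3.3 exists. Applying Lemma 3.2 to the resulting $\Psi$, we get $\dim I\ge2m$. Thus $N:=I^\perp$ has dimension at most $2$.

From $(\Lambda\cap I)^\perp=\Lambda+N$ we get
$$\dim(\Lambda\cap I)=m+1-\dim N+\dim(\Lambda\cap N)\ge m-1+\dim(\Lambda\cap N).$$
So there is a subspace $\Lambda_1\subset\Lambda\cap I$ of dimension $m-1$ with $\Lambda_1\cap N=0$. The map $I\to\Lambda_1^\vee$ defined by $\beta$ is then onto. Hence a basis of $\Lambda_1$ is half of a hyperbolic basis of some subspace $H\subset I$. Since $\Lambda\subset\Lambda_1^\perp=\Lambda_1\oplus H^\perp$, we have $\Lambda=\Lambda_1\oplus\Lambda_0$, where $\Lambda_0$ is a Lagrangian of $H^\perp$.

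Apply Lemma 3.3 to this $H$. As $\gamma$ fixes the closed point $\Lambda$, we may assume that $\Phi=(y,z,\Psi(t))$ and $\Lambda_1=\{z=0\}\subset H$. Write $\Psi=(a,b)$ in hyperbolic coordinates of $H^\perp$ for which $\Lambda_0=\{b=0\}$. The Lagrangians near $\Lambda$ are the graphs of the alternating matrices
$$\begin{pmatrix}B_1&C\\-C^{\rm t}&B_0\end{pmatrix}.$$
Here $B_0$ has size $2$ and a single free entry $\sigma$, and $C$ has two columns $C_1,C_2$ of length $m-1$. The equations of $Y(\Phi)$ are
$$z=B_1y+Ca,\qquad e_1+C_1\cdot y=0,\qquad e_2+C_2\cdot y=0,\tag{4}$$
where $(e_1,e_2):=b-B_0a$ has entries in $k[[t,\sigma]]$.

The ring $k[[t,\sigma]]/(e_1,e_2)$ is the completed local ring of the surface $Y(\Psi)$ at $\Lambda_0$. By Lemma 3.2 its embedding dimension is at most $3$. So one of the $e_i$, say $e_1$, belongs to a system of coordinates $(e_1,\tau_1,\tau_2,\tau_3)$ of $k[[t,\sigma]]$. Write $e_2=g_1(\tau)+e_1h$. By Lemma 3.2, the ring $k[[\tau]]/(g_1)$ is either regular of dimension $2$ or a rational double point whose type is a proper subdiagram of $\Gamma$.

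Use (4) to eliminate $z$ and $e_1$, and take $z':=C_2-hC_1$ as coordinates in place of $C_2$. The completed local ring of $Y(\Phi)$ becomes
$$k[[y,z',\tau,C_1,B_1]]/(y\cdot z'+g_1(\tau)).$$
The entries of $C_1$ and $B_1$ provide $(m-1)+\binom{m-1}2=c$ free variables. $\square$

**3.5. The universal family.** We now let the quadratic form vary and degenerate. Fix a non-zero vector $e\in V$. Let $\mathcal Q$ be the vector space of all quadratic forms $q$ on $V$ with $q(e)=0$, and let
$$\mathcal Z:=\{(q,\Lambda)\in\mathcal Q\times G: e\in\Lambda,\ q|_\Lambda=0\}.$$
This is a vector bundle over a Grassmannian of dimension $m(m+1)$. Its fibres have codimension $m(m+3)/2$ in $\mathcal Q$. So $\mathcal Z$ is smooth and irreducible, of dimension $\dim\mathcal Q+c$.

The projection $p:\mathcal Z\to\mathcal Q$ is proper, and by Witt's theorem its image contains the non-degenerate forms. Hence $p$ is surjective, and all its fibres have dimension at least $c$.

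Generic smoothness is not available in positive characteristic. The next lemma replaces it.

**3.5.1. Lemma.** *Let $\mathcal C$ be the set of pairs $(q,\eta)\in\mathcal Q\times(\mathcal Q^\vee\setminus\{0\})$ such that $\eta$ annihilates the image of $dp$ at some point $(q,\Lambda)\in\mathcal Z$. Then $\dim\mathcal C\le\dim\mathcal Q$.*

*Proof:* The dual of the space of quadratic forms is the space of symmetric tensors in $V\otimes V$. If $q(v)=B(v,v)$ with $B$ bilinear, the pairing is $\langle\eta,q\rangle=B(\eta)$. Thus $\mathcal Q^\vee$ is the space of symmetric tensors modulo $e\otimes e$.

Let $(q,\eta)\in\mathcal C$ and let $\Lambda$ be as in the statement. Consider the space of contractions
$$W:=\{(1\otimes f)\eta: f\in V^\vee,\ f(e)=0\}\subset V.$$
The image of $dp$ contains all forms that vanish on $\Lambda$. Therefore $\eta\in\Lambda\otimes\Lambda$, and $W\subset\Lambda$.

The stabilizer of $e$ in $\mathbf{GL}(V)$ acts on $\mathcal Z$. So the image of $dp$ also contains the forms $v\mapsto\beta(v,w)f(v)$, for all $w\in V$ and all $f$ with $f(e)=0$. This gives $\beta(W,V)=0$. As $q|_W=0$, the form $q$ factors through $V/W$.

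Let $r=\dim W$ and $s=2m+2-r$. Among all quadratic forms on $V$, those that factor through $V/W$ have codimension
$$\delta=rs+\frac{r(r+1)}2.$$
Write $\eta$ as a symmetric matrix in a basis of $V$ that contains $e$ and a basis of $W$. Every column, except possibly the column of $e$, lies in $W$.

Suppose that $e\notin W$. By symmetry, $\eta$ lies in $W\otimes W$ modulo $e\otimes e$. So the pairs $(W,\eta)$ depend on at most $rs+r(r+1)/2=\delta$ parameters. For each of them, $q$ lies in a subspace of $\mathcal Q$ of codimension $\delta$.

Suppose that $e\in W$. Then $W$ depends on $(r-1)s$ parameters, and $\eta$ on at most $r(r+1)/2+s-1$. The total is $\delta-1$. For each pair, $q$ lies in a subspace of $\mathcal Q$ of codimension $\delta-1$.

In both cases the triples $(W,\eta,q)$ depend on at most $\dim\mathcal Q$ parameters. $\square$

**3.5.2. Corollary.** *In the space $\mathcal Q\times\operatorname{Hom}(k^n,\mathcal Q)$ of $1$-jets of morphisms from a smooth $n$-fold to $\mathcal Q$, the jets that are not transversal to $p$ have codimension at least $n+1$.*

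*Proof:* A jet $(q,\theta)$ fails to be transversal exactly when $\eta\circ\theta=0$ for some $(q,\eta)\in\mathcal C$. Up to scaling $\eta$, such pairs depend on at most $\dim\mathcal Q-1$ parameters. Each of them imposes $n$ independent linear conditions on $\theta$. $\square$

## 4. Proof of Theorem 1.4 (a)

Fix $n=2m$. We call an $O$-scheme $X$ *admissible* if:

- it is flat and projective, with fibres of pure dimension $n$;
- it is smooth outside a finite set $\Sigma$ of closed points;
- the singularities of its geometric fibres are simple and not of type $E_8$.

We take $\Sigma$ to be the non-smooth locus. Let $w(X)$ be the largest rank of the singularities, with $w(X)=0$ if $X$ is smooth. Admissibility and $w(X)$ are unaffected by extensions of $O$.

**4.1. Proposition.** *Let $X$ be admissible with $w(X)>0$. Then there exist an extension $O'$, an admissible $O'$-scheme $X'$ with $w(X')<w(X)$, and a surjective $O'$-morphism $X'\to X_{O'}$.*

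*Proof:* We will extend $O$ several times without changing notation. Assume that Proposition 2.4 holds at every $x\in\Sigma$. Write $F_x$ and $J_x$ for the data in (2), and $\mathfrak m_x$ for the maximal ideal of $R[[T]]$. Let $\Phi_x:=(a,b)$. If $q_0$ is the split form of rank $2m+2$, then $F_x=q_0(\Phi_x)$.

Let $\mathcal I$ be the ideal sheaf of the reduced subscheme $\Sigma$, and let $X^\circ:=X\setminus\Sigma$. Fix a very ample line bundle $L$ on $X$, together with trivializations of it at the points of $\Sigma$.

**4.1.1. Part I: the vector.** Choose $\nu$ such that $\mathfrak m_x^\nu\subset\mathfrak m_xJ_x$ for all $x\in\Sigma$. For $d$ large, the sheaf $\mathcal I^\nu L^d$ is globally generated, and there is $\Phi_1\in H^0(X,L^d)^{2m+2}$ congruent to $\Phi_x$ modulo $\mathcal I^\nu$ at every $x\in\Sigma$. Consider the vectors
$$\Phi=\Phi_1+\varphi,\qquad\varphi\in H^0(X,\mathcal I^\nu L^d)^{2m+2}.$$
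Vanishing at a given point of a geometric fibre of $X^\circ$ imposes $n+2$ independent conditions on $\varphi$. As the fibre has dimension $n$, a general $\Phi$ has no zero on it. By Lemma 2.3, after an extension we can choose $\Phi$ with no zero on $X^\circ$.

At $x\in\Sigma$, lift $\Phi$ to a vector $\tilde\Phi$ over $R[[T]]$. Since $F_x\in J_x^2$, the entries of $\tilde\Phi-\Phi_x$ lie in $\mathfrak m_xJ_x$. So $\tilde\Phi=M\Phi_x$ for a matrix $M\equiv1$ modulo $\mathfrak m_x$. The form $q_x:=q_0\circ M^{-1}$ is non-degenerate and satisfies
$$q_x(\tilde\Phi)=F_x.\tag{5}$$

**4.1.2. Part II: the quadratic form.** Let $\mathcal K$ be the coherent sheaf of quadratic forms $q$ on $\mathcal O_X^{2m+2}$ with $q(\Phi)=0$. On $X^\circ$ it is a vector bundle. By (5) and the flatness of completion, $q_x$ defines an element of $\mathcal K\otimes\widehat{\mathcal O}_{X,x}$.

For $d'$ large, the sheaf $\mathcal{IK}\otimes L^{d'-1}$ is globally generated, and there is $q_1\in H^0(X,\mathcal K\otimes L^{d'})$ congruent to $q_x$ modulo $\mathcal{IK}$ at every $x\in\Sigma$. Consider the forms
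$$q=q_1+q',\qquad q'\in H^0(X,\mathcal{IK}\otimes L^{d'}),$$
and the projective schemes
$$Y_q:=\{(x,\Lambda):\Phi(x)\in\Lambda,\ q(x)|_\Lambda=0\}\subset X\times_OG.$$

At $x\in\Sigma$, the difference $q-q_x$ is a combination of elements of $\mathcal K$ with coefficients in $\mathfrak m_x$. Any lift to $R[[T]]$ of an element of $\mathcal K$ takes $\tilde\Phi$ to a multiple of $F_x$. So $q$ has a lift $\tilde q$ such that
$$\tilde q\text{ is non-degenerate},\qquad\tilde q(\tilde\Phi)=uF_x\ \text{ with }u\text{ a unit}.\tag{6}$$
This remains true if $q'$ has coefficients in an extension of $O$.

Locally on $X^\circ$, we can trivialize $L$ and change basis so that $\Phi$ becomes the constant vector $e$. Then $q$ is a morphism to $\mathcal Q$, and $Y_q$ is the pull back of $p:\mathcal Z\to\mathcal Q$. These schemes are defined and smooth over $O$.

The sections $q'$ include the products of sections of $\mathcal{IK}\otimes L^{d'-1}$ with sections of $L$. Therefore they span the $1$-jets of $\mathcal K\otimes L^{d'}$ at every point of every geometric fibre of $X^\circ$. By Corollary 3.5.2, a general $q$ is transversal to $p$ at all points of such a fibre.

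By Lemma 2.3, after an extension we can choose $q$ with this property on all geometric fibres. Put $Y:=Y_q$. Above $X^\circ$, the scheme $Y$ is smooth over $O$ of relative dimension $n+c$.

**4.1.3. Part III: the singularities of $Y$.** Let $x\in\Sigma$. By (6), the conditions $\tilde\Phi\in\Lambda$ and $\tilde q|_\Lambda=0$ imply $F_x=0$. So the pull back of $Y$ to $\widehat{\mathcal O}_{X,x}$ is cut out, in the smooth $R[[T]]$-scheme of Lagrangians of $\tilde q$, by the $m+1$ equations $\tilde\Phi\in\Lambda$.

After passing to the completed geometric special fibre, $\tilde q$ is split and this scheme becomes one of those treated in Proposition 3.4. It has the expected dimension $n+c$. So the equations form a regular sequence on the special fibre. It follows that $Y$ is flat over $O$, with Cohen–Macaulay fibres of pure dimension $n+c$.

Let $\Delta$ be the non-smooth locus of $Y$ over $O$, with its reduced structure. It lies above $\Sigma$. By Proposition 3.4, the completed local ring of a geometric fibre of $Y$ at a point of $\Delta$ is
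$$D[[s_1,\dots,s_c]],\tag{7}$$
where $D$ is simple of dimension $n$ and of rank less than $w(X)$. It is not of type $E_8$, as its type is a proper subdiagram of an $ADE$ diagram. In particular, the fibres of $\Delta$ are smooth of pure dimension $c$ (or empty), and $s_1,\dots,s_c$ are formal coordinates on them.

All fibres of $Y\to X$ are non-empty and of dimension at least $c$. This follows from Subsection 3.5 above $X^\circ$, and from Subsection 3.1 above $\Sigma$.

**4.1.4. Part IV: slicing.** Embed $Y$ in a projective space over $O$. By Bertini's theorem and Lemma 2.3, after an extension there are $c$ hyperplanes whose intersection is transversal, on every geometric fibre, both to $Y\setminus\Delta$ and to $\Delta$. Let $X'$ be the intersection of $Y$ with these hyperplanes.

The fibres of $X'$ have pure dimension $n$. As $Y$ is flat with Cohen–Macaulay fibres, $X'$ is flat over $O$. It is smooth outside the finite set $X'\cap\Delta$.

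At a geometric point of $X'\cap\Delta$, the equations $h_1,\dots,h_c$ of the hyperplanes have invertible Jacobian with respect to the variables $s_i$ of (7). The implicit function theorem gives
$$D[[s_1,\dots,s_c]]/(h_1,\dots,h_c)\cong D.$$
Thus $X'$ is admissible and $w(X')<w(X)$.

Finally, $c$ hyperplanes meet every projective variety of dimension at least $c$. So $X'\to X$ is surjective. $\square$

**4.2. End of the proof of Theorem 1.4 (a).** The family $X$ is admissible: its generic fibre is smooth and the singularities of its closed fibres are isolated, so its non-smooth locus is finite.

Apply Proposition 4.1 at most $w(X)$ times. We obtain an extension $O'$ and a surjection onto $X_{O'}$ from a smooth, projective $O'$-scheme of relative dimension $n$. The scheme $X_{O'}$ is integral, so some connected component of the source maps onto it. This component is integral, and it is generically finite over $X_{O'}$ by dimension. It is the required smooth alteration. $\square$

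## 5. Proof of Theorem 1.4 (b) and of Corollary 1.4.1

**5.1. Proof of Theorem 1.4 (b).** Suppose that, after an extension, $f:Y\to X$ is a smooth alteration. Let $x$ be an ordinary double point of a geometric fibre $X_0$. We pass to the completed strict henselization of $O$ at the corresponding prime, and we choose $\ell$ invertible there.

The generic fibres of $X$ and $Y$ are smooth of the same dimension, and $f$ has non-zero degree. So the trace makes $\bar{\mathbf Q}_\ell$ a direct summand of $Rf_*\bar{\mathbf Q}_\ell$ on the generic fibre. Nearby cycles commute with proper direct images, and $Y$ is smooth. Therefore
$$P:=R\Psi_X\bar{\mathbf Q}_\ell[n]$$
is a direct summand of $Rf_{0*}\bar{\mathbf Q}_\ell[n]$.

By the decomposition theorem [5], $P$ is a direct sum of shifts of simple perverse sheaves. Let $U$ be a neighbourhood of $x$ in $X_0$ that contains no other singular point. On $U\setminus\{x\}$ we have $P=\bar{\mathbf Q}_\ell[n]$. So the intersection complex $IC_U$ is a direct summand of $P|_U$.

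By [8, Exp. XV], the stalk of $P$ at $x$ has one-dimensional cohomology in degrees $-n$ and $0$, and no other cohomology. Its total dimension in negative degrees is thus $1$.

On the other hand, $U$ is étale locally at $x$ the cone over a smooth quadric of even dimension $n-1$. The stalk of $IC_U$ at $x$ is the primitive cohomology of this quadric, shifted by $n$. It has one class in degree $-n$ and another in degree $-1$; for $n=1$ the two degrees coincide. Its total dimension in negative degrees is thus $2$. This is a contradiction. $\square$

**5.2. Proof of Corollary 1.4.1.** If $f:Y\to X_{O'}$ is a smooth alteration, then on the generic fibres the correspondence $f_*\circ f^*$ is multiplication by $\deg f$. This proves (a), and it also shows that 1.1 (b) implies 1.1 (c).

We prove (b). If $n$ is even, then 1.1 (b) holds by Theorem 1.4 (a). Property 1.1 (c) implies finite inertia, by smooth and proper base change. It remains to show that inertia has infinite image when $n$ is odd.

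By the Picard–Lefschetz formula [8, Exp. XV], it suffices to show that the vanishing cycle is non-zero in $H^n(X_{\bar K},\mathbf Q_\ell)$. By the specialization sequence, this is equivalent to $b_n(X_0)<b_n(X_{\bar K})$.

The hypersurfaces of the given degree whose only singularity is one ordinary double point are parametrized by an open subscheme of a projective bundle over $\mathbf P^{n+1}_{\mathbf Z[1/\ell]}$. This parameter space is connected. Blowing up the singular point gives a smooth, projective family over it, whose exceptional divisor is a smooth family of quadrics. So the Betti numbers of these hypersurfaces are constant, and we may work over $\mathbf C$.

Over $\mathbf C$, the vanishing cycles of a Lefschetz pencil are conjugate up to sign, and they span the middle cohomology. This cohomology is non-zero because the degree is at least $3$. Hence the vanishing cycle is non-zero. $\square$
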